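\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idq}{\mathfrak{q}}
\newcommand{\idf}{\mathfrak{f}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Class ranks of solvable number fields]{Class ranks and class field towers of almost all solvable number fields}
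\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We order the number fields with a given Galois group by the product
  of their ramified primes. For the primes $p$ which he calls
  non-random, Wang predicts that the fields with bounded $p$--class rank
  have density zero. We prove this for all solvable groups of prime
  degree, in particular for the dihedral groups $D_\ell$, for all groups
  of degree 4, and for further infinite families. For every solvable group
  $G\ne1$ we prove that almost all Galois fields with group $G$ have an
  infinite class field tower. All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\ne G\leq S_n$ be transitive. By a $G$--field we mean a field
$K\subseteq\bar\Q$ of degree $n$ such that the Galois group of its normal
closure, acting on the embeddings of $K$, is permutation isomorphic to
$G$. For regular $G$ these are the Galois fields with group $G$. We
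write $R(K)$ for the product of the primes which ramify in $K$, and for a
prime $p$ we put
\begin{align*}
Z(G;x)&:=\#\{G\mbox{--fields }K: R(K)\le x\},\\
Z_p(G;x,r)&:=\#\{G\mbox{--fields }K: R(K)\le x,\ \rk_p\Cl_K\le r\}.
\end{align*}
The ordering by $R(K)$ is the one proposed for class group statistics by
Bartel and Lenstra \cite{BL}, see also \cite{Wo}. For $p\nmid|G|$ the
$p$--part of $\Cl_K$ is the subject of the heuristics of Cohen, Lenstra
and Martinet \cite{CM}. For $p\mid|G|$ the behavior can be very
different. For example, by genus theory the quadratic fields with bounded
2--class rank have density zero. Wang \cite{Wa1} singles out the primes
for which the same should happen in general.

\begin{definition}
  A prime $p$ is non-random for $G$ if some $g\in G$ has all its cycle
  lengths divisible by $p$.
\end{definition}

Primes whose inertia group is generated by such an element produce ideal
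classes of order $p$. Wang conjectures that the fields with a given number
of these primes have density zero, and from this counting conjecture he
derives the following prediction.

\begin{conjecture}\label{con}(Wang)
  Let $p$ be non-random for $G$. Then $Z_p(G;x,r)/Z(G;x)\to0$ for
  every $r$. In particular, the average of $\#\Cl_K[p]$ is infinite.
\end{conjecture}

The results of \cite{Wa1} are unconditional for abelian groups and for
$D_4\leq S_4$. The case $G=S_3$, $n=p=3$ was proved in \cite{Wa2}, using
the theorem of Davenport and Heilbronn and the count of cubic fields in
\cite{ST}. That paper also treats regular solvable groups with an abelian
normal Hall subgroup $N$, but only for orderings in which all ramification
types of smallest weight lie in $N$. For $N\ne G$ this excludes the
ordering by $R(K)$.

\begin{example}
  For an odd prime $\ell$ the only non-random prime for
  $D_\ell\leq S_\ell$ is $\ell$. The counting conjecture implies that the
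  $D_\ell$--fields without totally ramified primes have density zero.
  We will see in Proposition \ref{prop:hard} that this would force the
  $\ell$--torsion of quadratic class groups to be $O(x^\eps)$ on average.
  Such a bound is not known for general $\ell$, and neither is the growth
  exponent of $Z(D_\ell;x)$.
\end{example}

In this paper we prove Conjecture \ref{con} for all solvable groups of
prime degree, for all groups of degree 4 and for all $p$--groups. More
generally, we prove it at $p$ whenever $G$ has an abelian normal Sylow
$p$--subgroup with abelian quotient. In all these cases almost all fields
satisfy $\rk_p\Cl_K\gg\log\log x$ (Theorems \ref{main} and \ref{thm:S4}).
We do not settle the conjecture for all groups. For an arbitrary regular
solvable group we obtain the same conclusion if $p\mid|G|$ is allowed to
depend on the field. Hence almost all Galois fields with a given solvable
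group have an infinite class field tower (Theorem \ref{thm:tower}). The same
holds for the solvable Galois fields of a given degree ordered by
discriminant (Corollary \ref{cor:disc}).

We avoid the counting conjecture as follows. The unknown class groups which
might make $Z(G;x)$ too large are controlled by $\Cl_K$ itself. Therefore
the fields of small class rank can be counted from above, and for $Z(G;x)$
a lower bound is enough.

\section{Fields of small class rank}
\label{sec:upper}

In this section we prove the upper bounds. Throughout the paper $q$ denotes
a prime, $\omega(m)$ is the number of prime divisors of $m$, and $x$ is
large. Implied constants depend only on $G$, on $\eps$, and on the orders of
the modules involved.

Let $\Gamma:=\Gal(\bar\Q/\Q)$ and fix an inertia group $I_q$ for each $q$.
All homomorphisms and cocycles are continuous. For a homomorphism $\rho$
from $\Gamma$ to a finite group let $R(\rho)$ be the product of its ramified
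primes. Every $G$--field is the fixed field of the stabilizer of 1 for at
least one and at most $|\Aut(G)|$ surjections $\rho:\Gamma\to G$. So we may
count surjections instead of fields.

Let $N$ be a finite $\Gamma$--module of $p$--power order and
$N^*:=\Hom(N,\bar\Q^\times)$. Let $H^1_\ur(\Q_q,N)$ be the kernel of the
restriction to $I_q$. For a finite set $S$ of primes we consider
$$\partial_S:H^1(\Q,N)\longrightarrow
D_S(N):=\bigoplus_{q\notin S}H^1(\Q_q,N)/H^1_\ur(\Q_q,N).$$
The kernel of $\partial_S$ is a finite group, which we call $H^1_S(N)$.
If $pN=0$ we put $s(N):=\dim H^1_\emptyset(N)$. In this case local duality
and the local Euler characteristic formula give
$\dim H^1(\Q_q,N)\le3\dim N$. Thus adding a prime to $S$ raises
$\dim H^1_S(N)$ by at most $3\dim N$, and
\begin{equation}\label{eq:S}
  \dim H^1_S(N)\le s(N)+3|S|\dim N.
\end{equation}
If $N=\F_p^n$ is the permutation module of a field $K$, then Shapiro's lemma
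identifies $H^1_\emptyset(N)$ with $\Hom(\Cl_K^+,\F_p)$, where $\Cl_K^+$ is
the narrow class group. Hence
\begin{equation}\label{eq:shapiro}
  s(\F_p^n)\le\rk_p\Cl_K+n.
\end{equation}

The first lemma says that the obstructions to prescribing ramification
are compensated by the classes in $H^1_S(N)$. For dihedral groups a rank count
of this kind is done with ray class groups in \cite[Section 3]{Kl}.

\begin{lemma}\label{lem:coker}
  If $p\in S$, then
  $$|\coker\partial_S|\cdot\prod_{q\in S}|H^0(\Q_q,N^*)|\le|N|^2\,|H^1_S(N)|.$$
\end{lemma}
\begin{proof}
  We have $|H^1_\ur(\Q_q,N)|=|H^0(\Q_q,N)|$. The index of this group in
  $H^1(\Q_q,N)$ is at least $|H^0(\Q_q,N^*)|$, with equality for $q\ne p$.
  For finite $U\supseteq S$ the formula of Greenberg and Wiles
  \cite[(8.7.9)]{NSW} therefore gives
  $$|H^1_U(N)|\ge|N|^{-2}\prod_{q\in U}|H^0(\Q_q,N^*)|.$$
  Here we dropped the dual Selmer group and bounded the global and the
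  archimedean factor from below by $|N|^{-1}$ each. The image of $H^1_U(N)$
  in the part of $D_S(N)$ supported on $U\setminus S$ has order
  $|H^1_U(N)|/|H^1_S(N)|$. So its index in this part satisfies the stated
  bound. Now let $U$ exhaust the primes.
\end{proof}

The next lemma allows us to pass from $\Cl_K$ to the class groups of
resolvent fields. For dihedral fields inequalities between these ranks are due to
B\"olling \cite{Bo}, and for pure fields a cohomological treatment is given in
\cite{SS}.

\begin{lemma}\label{lem:sub}
  Let $0\to N'\to N\to N''\to0$ be an exact sequence of finite
  $\F_p[\Gamma]$--modules. Let $T$ be a finite set of primes such that
  $N^{I_q}\to(N'')^{I_q}$ is surjective for all $q\notin T$. Then
  $$s(N')\le s(N)+\dim N\quad\mbox{and}\quad s(N'')\le2s(N)+O(|T|+1).$$
\end{lemma}
\begin{proof}
  The first inequality follows from the long exact sequence. For the second
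  one put $S:=T\cup\{p\}$. Since $H^1_\ur(\Q_q,N)$ is the group of Frobenius
  coinvariants of $N^{I_q}$, the map
  \begin{equation}\label{eq:ur}
    H^1_\ur(\Q_q,N)\to H^1_\ur(\Q_q,N'')
  \end{equation}
  is surjective for $q\notin S$. So the image of $H^1_\emptyset(N'')$ in
  $H^2(\Q,N')$ is locally trivial outside $S\cup\{\infty\}$. Each local $H^2$
  has dimension $O(1)$. The everywhere locally trivial classes also form a
  space of dimension $O(1)$. Indeed, by Poitou--Tate duality
  \cite[(8.6.7)]{NSW} this space is dual to the space of locally trivial
  classes in $H^1(\Q,(N')^*)$, and by Chebotarev's theorem those are inflated
  from the splitting field of $(N')^*$. Therefore the space $W$ of classes in
  $H^1_\emptyset(N'')$ which lift to $H^1(\Q,N)$ has codimension $O(|S|)$.

  Let $\iota:D_S(N')\to D_S(N)$ be the natural map. If $\tilde\xi$ lifts
  $\xi\in W$, then $\partial_S\tilde\xi\in\iota D_S(N')$, again by the
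  surjectivity of \eqref{eq:ur}. Two lifts differ by a class from
  $H^1(\Q,N')$. We get a linear map
  $$W\to\iota D_S(N')/\iota\partial_SH^1(\Q,N'),$$
  and every element of its kernel lifts to $H^1_S(N)$. By Lemma
  \ref{lem:coker} the target has dimension at most $\dim H^1_S(N')+O(1)$.
  Hence $\dim W\le\dim H^1_S(N)+\dim H^1_S(N')+O(1)$, and we conclude with
  \eqref{eq:S} and the first inequality.
\end{proof}

We also need a weak relative form of the estimate of Roquette and Zassenhaus
\cite{RZ}.

\begin{lemma}\label{lem:genus}
  Let $k\subseteq K$ be number fields of degree at most $n$. Assume that $t$
  prime ideals of $k$ become $p$th powers of ideals in $K$. Then
  $$\rk_p\Cl_k\le\rk_p\Cl_K+O(1)\quad\mbox{and}\quad t\le2\rk_p\Cl_K+O(1).$$
\end{lemma}
\begin{proof}
  By class field theory the cokernel of the norm $\Cl_K\to\Cl_k$ has order at
  most $n$. This gives the first claim. The elements of
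  $k^\times/k^{\times p}$ whose valuations outside our $t$ primes are divisible
  by $p$ form a space of dimension at least $t-\rk_p\Cl_k$. By Kummer theory it
  maps to $K^\times/K^{\times p}$ with a kernel of order at most $n$. Elements of
  the image generate $p$th powers of ideals, so the image has dimension at most
  $\rk_p\Cl_K+n$.
\end{proof}

Let $g\ge0$ be a multiplicative function which is supported on squarefree
integers and bounded on primes. Then \cite[Theorem 01]{HT} gives
\begin{equation}\label{eq:mean}
  \sum_{m\le x}g(m)\ll\frac{x}{\log x}\exp\Big(\sum_{q\le x}\frac{g(q)}{q}\Big).
\end{equation}
Denote by $Z^*(G;x,r)$ the number of $G$--fields with $R(K)\le x$ and
$\rk_p\Cl_K\le r$ for all $p\mid|G|$. In the proofs below we always put
$r:=\delta\log\log x$, so that $e^{O(r+1)}\ll(\log x)^{O(\delta)}$.

\begin{theorem}\label{upper1}
  Let $G$ be a regular solvable group or a transitive $p$--group. For every
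  $\eps>0$ there is a $\delta>0$ such that
  $$Z^*(G;x,\delta\log\log x)\ll x(\log x)^{-1+\eps}.$$
\end{theorem}
\begin{proof}
  Let $K$ be one of the fields counted. If $G$ is regular, then above each
  ramified prime there is a prime which ramifies in $K/K^C$ for some $C\leq G$ of
  prime order. If $G$ is a $p$--group, then $K/\Q$ is a tower of cyclic
  extensions of degree $p$, and each ramified prime ramifies in one of the steps.
  In both cases Lemma \ref{lem:genus} gives $\omega(R(K))\le c(r+1)$ for a
  constant $c=c(G)$.

  Fix the set $S$ of ramified primes and a chief series
  $G=G_0>G_1>\dots>1$. Assume that $\rho\bmod G_i$ is given and comes from one of
  our fields $K$. Then $A:=G_i/G_{i+1}$ is an $\F_p[\Gamma]$--module for some
  $p\mid|G|$. Two choices for $\rho\bmod G_{i+1}$ differ by a cocycle with class in
  $H^1_S(A)$. For a $p$--group the module $A$ is trivial and $s(A)=0$. For regular
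  $G$, restriction to $K$ maps $H^1_\emptyset(A)$ to $\Hom(\Cl_K^+,A)$ with kernel
  contained in $H^1(G,A)$, so that $s(A)\ll r+1$. By \eqref{eq:S} at most
  $e^{O(r+1)}$ of our fields belong to $S$.

  For fixed $0<\theta<1$ the number of sets $S$ is at most
  $$\theta^{-c(r+1)}\sum_{m\le x}\mu^2(m)\theta^{\omega(m)}
  \ll\theta^{-c(r+1)}x(\log x)^{\theta-1}$$
  by \eqref{eq:mean}. We choose first $\theta$ and then $\delta$ small enough.
\end{proof}

Now assume that
\begin{equation}\label{eq:G}
  G\mbox{ has an abelian normal Sylow $p$--subgroup }V\ne1
  \mbox{ with }H:=G/V\mbox{ abelian.}
\end{equation}
Then $G=V\rtimes H$. The transitive action of $G$ is arbitrary. Let $b$ be the
number of non-trivial cyclic subgroups of $H$. By the theorem of Kronecker and
Weber we have $\Hom(\Gamma,H)=\bigoplus_q\Hom(\Z_q^\times,H)$. We put
$h(q):=|\Hom(\Z_q^\times,H)|-1<|H|^2$. For $q\nmid|H|$ this is the number of
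non-trivial elements of $H$ of order dividing $q-1$, and therefore
\begin{equation}\label{eq:b}
  \sum_{q\le x}\frac{h(q)}{q}=b\log\log x+O(1).
\end{equation}

\begin{theorem}\label{upper2}
  Assume \eqref{eq:G}. For every $\eps>0$ there is a $\delta>0$ such that
  $$Z_p(G;x,\delta\log\log x)\ll x(\log x)^{b-1+\eps}.$$
\end{theorem}
\begin{proof}
  Let $K$ be one of the fields counted. Write the corresponding surjection as
  $\rho=(\xi,\psi)$, with $\psi:\Gamma\to H$ and a cocycle $\xi:\Gamma\to V$. Let
  $T$ be the set of primes with $\rho(I_q)\cap V\ne1$.

  We first bound $|T|$. Let $k\subseteq K$ be the subfield belonging to the block
  system of $V$--orbits in $\{1,\dots,n\}$. For $q\in T$ the group
  $\rho(I_q)\cap V$ acts non-trivially on some orbit $O$. Since $V$ is abelian, it
  has no fixed point there. It is a normal $p$--subgroup of the stabilizer of $O$ in
  $\rho(I_q)$, so all orbits of this stabilizer on $O$ have length divisible by $p$.
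  These lengths are the ramification indices in $K/k$ above the prime of $k$
  determined by $O$. Lemma \ref{lem:genus} gives $|T|\le c(r+1)$.

  Next we show that every composition factor of $V$ occurs in the permutation
  module $N=\F_p^n$. Let $V_O$ be the kernel of the action of $V$ on $O$. Then $V$
  embeds in the $G$--module $B:=\bigoplus_OV/V_O$, and every composition factor of
  $B$ occurs in $B/pB$. Let $N_0\subseteq N$ consist of the vectors with coordinate
  sum zero on each $O$. For $j\in O$ and $\sum a_v=0$ we send
  \begin{equation}\label{eq:N0}
    \sum_{v\in V/V_O}a_ve_{v(j)}\longmapsto\sum_{v\in V/V_O}a_vv\in(V/V_O)\otimes\F_p.
  \end{equation}
  This does not depend on $j$ and defines a surjection $N_0\to B/pB$ of
  $G$--modules, which proves the claim.

  For $q\notin T$ the order of $\rho(I_q)$ is prime to $p$. So taking
  $I_q$--invariants is exact on subquotients of $N$, and the class of $\xi$ lies in
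  $H^1_T(V)$. Lemma \ref{lem:sub} and \eqref{eq:shapiro} give $s(A)\ll r+1$ for
  every composition factor $A$ of $V$. Since $p\nmid|H|$, the maps
  $H^1(I_q,V')\to H^1(I_q,V)$ are injective for each submodule $V'$. Hence
  $H^1_T(V')\to H^1_T(V)\to H^1_T(V/V')$ is exact. By induction and \eqref{eq:S} we
  get $|H^1_T(V)|\le e^{O(r+1)}$. This group depends only on $(\psi,T)$, so at most
  $e^{O(r+1)}$ of our fields belong to a given pair $(\psi,T)$.

  We count the pairs with the weight $\theta^{|T|}$. Applying \eqref{eq:mean} to
  $g(q)=(1+h(q))(1+\theta)-1$ and using \eqref{eq:b} we see that their number is
  $$\ll\theta^{-c(r+1)}x(\log x)^{b-1+\theta|H|^2}.$$
  Again we choose $\theta$ and then $\delta$ small enough.
\end{proof}

We close this section with the statement announced in the example. It is not
used later. The link between dihedral fields and quadratic class groups is the one
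used in \cite{Kl} for the ordering by discriminant.

\begin{proposition}\label{prop:hard}
  Let $\ell$ be an odd prime and let $U(x)$ be the sum of $\#\Cl_M[\ell]$ over the
  quadratic fields with $R(M)\le x$. If the $D_\ell$--fields without totally
  ramified primes have density zero, then $U(x)\ll x^{1+\eps}$ for all $\eps>0$.
\end{proposition}
\begin{proof}
  Write $\rho=(\xi,\psi)$ as above, where $\psi$ belongs to $M$, and put
  $f:=R(\rho)/R(\psi)$. The class of $\xi$ is unramified outside $\ell f$, and
  $|H^1_\emptyset(V)|=\#\Cl_M[\ell]$. So \eqref{eq:S} gives
  $Z(D_\ell;x)\ll\sum_f\ell^{3\omega(f)}U(x/f)$. If $U(x)x^{-1-\eps}$ is unbounded,
  there are arbitrarily large $x$ with $U(x)\ge x^{1+\eps}$ and
  $U(x/f)\le U(x)f^{-1-\eps}$ for all $f$. For these $x$ we get
  $Z(D_\ell;x)\ll U(x)$. But the non-zero classes in $H^1_\emptyset(V)$ give
  $\gg U(x)$ fields without totally ramified primes.
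\end{proof}

\section{Lower bounds}
\label{sec:lower}

We produce fields by twisting a given homomorphism with cocycles. For a fixed
module the cohomology classes were counted by Alberts \cite{Al}, and such counts
are summed over the subfields in \cite{ALWW}. We need a lower bound which is
uniform in the module. Let $\kappa_F$ denote the residue of $\zeta_F$ at 1.

\begin{proposition}\label{prop:twist}
  Let $A$ be a finite $\Gamma$--module whose exponent $\nu$ is a power of $p$. Let
  $0\ne v\in\Hom(\mu_\nu,A)$, and let $F$ be the fixed field of the stabilizer of
  $v$. Let $S$ be a finite set of primes containing $p$ and the primes at which $A$
  is ramified, and put $m:=\prod_{q\in S}q$. There is a constant $C$, depending only
  on $|A|$, such that for $y\ge m^C$ there are
  $$\gg\kappa_F\,y\,\Big(\frac{\varphi(m)}{m}\Big)^{|A|}\prod_{q\in S}|H^0(\Q_q,A^*)|$$
  classes $\xi\in H^1(\Q,A)$ with the following properties.
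  \begin{enumerate}
  \item The product $f$ of the primes $q\notin S$ at which $\xi$ is ramified lies in
    $[y/2,y]$.
  \item For each $q\mid f$ the group $\xi(I_q)$ is a $\Gamma$--conjugate of
    $v(\mu_\nu)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The field $F$ has degree at most $|A|$ and is unramified outside $S$, so
  $|d_F|\le m^{O(1)}$. For $q\notin S$, restriction to $I_q$ and the tame character
  $I_q\to\mu_\nu$ identify $H^1(\Q_q,A)/H^1_\ur(\Q_q,A)$ with the Frobenius
  invariants of $\Hom(\mu_\nu,A)$. The primes $\idq\mid q$ of $F$ correspond to the
  Frobenius orbits in the set $\Gamma v$. Let $\lambda(\idq)\in D_S(A)$ be the sum
  of the corresponding orbit, placed at $q$, and put $\lambda(\idq):=0$ for primes
  above $S$. We extend $\lambda$ to a homomorphism on the fractional ideals of $F$.

  For $\alpha\in F^\times$ we apply $v$ to the Kummer class of $\alpha$ and
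  corestrict to $\Q$. By the double coset formula the resulting class has image
  $\lambda((\alpha))$ under $\partial_S$. So $\lambda$ induces a map
  $\Cl_F\to\coker\partial_S$. Let $C_0$ be its kernel and $j:=[\Cl_F:C_0]$. Let $J$
  be the set of integral ideals with class in $C_0$ whose norm is squarefree and
  prime to $m$. Each prime factor of such an ideal corresponds to a single element
  of $\Gamma v$, so $\lambda$ is injective on $J$. Every $\ida\in J$ with
  $\Norm\ida\in[y/2,y]$ gives exactly $|H^1_S(A)|$ classes with
  $\partial_S\xi=\lambda(\ida)$, and they satisfy (1) and (2) with $f=\Norm\ida$.

  It remains to count these ideals. For a character $\chi$ of $\Cl_F/C_0$ write
  $$\prod_{q\notin S}\Big(1+\sum_{\Norm\idq=q}\chi(\idq)q^{-s}\Big)=L(s,\chi)E(s,\chi).$$
  For $\Re s\ge3/4$ the Euler factors of $E$ are $1+O(q^{-3/2})$ if $q\notin S$ and
  $O(1)$ if $q\in S$. Hence $E$ is holomorphic and $\ll m^{O(1)}$ there, and
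  $E(1,1)\gg(\varphi(m)/m)^{|A|}$. By the convexity bound we have
  $(s-1)L(s,\chi)\ll(m|s|)^{O(1)}$ in the same region. Fix a smooth function
  $0\le w\le1$, $w\ne0$, supported in $[1/2,1]$. Orthogonality of characters, Mellin
  inversion and a shift to $\Re s=3/4$ give
  $$\sum_{\ida\in J}w\Big(\frac{\Norm\ida}{y}\Big)
  =\frac{\kappa_FE(1,1)}{j}\,y\int_0^1w(t)\,dt+O(m^{O(1)}y^{3/4}).$$
  The class number formula shows $\kappa_F/j\ge\kappa_F/|\Cl_F|\gg|d_F|^{-1/2}$,
  since regulators are bounded from below. So for large $C$ the error is at most
  half of the main term. Finally $j\le|\coker\partial_S|$, and Lemma \ref{lem:coker}
  gives $|H^1_S(A)|/j\gg\prod_{q\in S}|H^0(\Q_q,A^*)|$.
\end{proof}

For a fixed module we recover the following bound, compare \cite{Al}.

\begin{lemma}\label{lem:linear}
  If $G$ is solvable, then $Z(G;x)\gg x$.
\end{lemma}
\begin{proof}
  By Shafarevich's theorem \cite[(9.6.1)]{NSW} there is a surjection
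  $\rho:\Gamma\to G$. Let $A$ be a minimal normal subgroup of $G$, of exponent $p$
  say. We apply Proposition \ref{prop:twist} with any $v\ne0$, with $S$ the set of
  divisors of $pR(\rho)$ which are prime, and with $y=x/m$. Choose a cocycle $\xi$
  in each of the $\gg x$ classes. The homomorphisms $\xi\rho$ are distinct, surject
  onto $G/A$, and have $R(\xi\rho)\le x$. The image of $\xi\rho$ meets $A$ in a
  normal subgroup of $G$, which is non-trivial by (2). So $\xi\rho$ is surjective.
\end{proof}

In the next lemma the value $a=2$ is only needed in Section \ref{sec:quartic}.

\begin{lemma}\label{lem:lower}
  Assume \eqref{eq:G} and let $a\in\{1,2\}$. Then
  $$\sum_{\rho=(\xi,\psi)}a^{\omega(R(\psi))}\gg
  \frac{x(\log x)^{ab}}{(\log\log x)^{O(1)}},$$
  where the sum runs over the surjections $\rho:\Gamma\to G$ with $R(\rho)\le x$.
\end{lemma}
\begin{proof}
  Put $z:=x^\eta$ for a small constant $\eta>0$, and give $\psi\in\Hom(\Gamma,H)$ the
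  weight $a^{\omega(R(\psi))}/R(\psi)$. We claim that the surjections with
  $R(\psi)\le z$ have total weight $\gg(\log x)^{ab}$. Fix one surjection $\psi_0$.
  Let $\psi_1$ run over the homomorphisms ramified only at primes $q\le z^\beta$ with
  $q\nmid R(\psi_0)$. Each $\psi_0\psi_1$ is surjective. By \eqref{eq:b} the $\psi_1$
  have total weight $\prod_q(1+ah(q)/q)\gg_\beta(\log x)^{ab}$. The weighted mean of
  $\log R(\psi_1)$ is at most $\sum_{q\le z^\beta}ah(q)(\log q)/q\ll\beta\log z$. For a
  small constant $\beta$ at least half of the weight therefore comes from
  $R(\psi_1)\le z^{1/2}$. This proves the claim.

  We call a non-trivial primitive Dirichlet character $\chi$ of conductor $\idf$
  exceptional if $|L(1,\chi)|<c_0/\log\log(3\idf)$. For a suitable $c_0>0$ there are
  only $O(Q^{1/2})$ exceptional characters of conductor at most $Q$. This follows from
  the approximation of $L(1,\chi)$ by short Euler products in
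  \cite[Proposition 2.2]{GS}. In particular, $\sum\idf^{-3/4}$ converges over the
  exceptional characters. Let $M_\psi$ be the field cut out by $\psi$, and assume that
  $\chi$ belongs to the abelian field $M_\psi(\mu_{|V|})$. Then the product $d$ of the
  primes $q\ne p$ dividing $\idf$ divides $R(\psi)$, and $\idf\ll d$ because $\chi$ has
  bounded order. For given $\chi$ these $\psi$ with $R(\psi)\le z$ have total weight at
  most
  $$\prod_{q\mid d}\frac{ah(q)}{q}\prod_{q\le z}\Big(1+\frac{ah(q)}{q}\Big)
  \ll\idf^{-3/4}(\log x)^{ab}.$$
  We discard all $\psi$ for which an exceptional $\chi$ with conductor above a large
  constant occurs. The remaining surjections still have weight $\gg(\log x)^{ab}$. For
  them every subfield $F$ of $M_\psi(\mu_{|V|})$ satisfies
  $\kappa_F\gg(\log\log x)^{-O(1)}$.

  The ring $\Z_p[H]$ is a product of discrete valuation rings. Hence
  $V=V_1\oplus\dots\oplus V_k$ with non-zero cyclic $H$--modules $V_i$. Let $\nu_i$ be
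  the exponent of $V_i$, and choose $v_i\in\Hom(\mu_{\nu_i},V_i)$ whose image generates
  the module $V_i$. Fix positive numbers $\alpha_i$ with sum 1 and
  $\alpha_i>\alpha_1+\dots+\alpha_{i-1}$. For one of the remaining $\psi$ let $S$ be the
  set of primes dividing $pR(\psi)$, let $m$ be their product, and put
  $y_i:=(x/m)^{\alpha_i}$. If $\eta$ is small, then $y_i\ge m^C$ and
  $y_i/2>y_1\cdots y_{i-1}$. Proposition \ref{prop:twist}, applied to each
  $(V_i,v_i,y_i)$, gives
  $$\gg\frac{x}{R(\psi)(\log\log x)^{O(1)}}$$
  homomorphisms $\rho=(\xi_1+\dots+\xi_k,\psi)$ with $R(\rho)\le mf_1\cdots f_k\le x$.

  These are surjective. Indeed, $\rho(\Gamma)\cap V$ is an $H$--submodule. Since
  $f_i>f_1\cdots f_{i-1}$, some prime $q\mid f_i$ divides none of $f_1,\dots,f_{i-1}$.
  Then $\rho(I_q)\subseteq V_i\oplus\dots\oplus V_k$, and its projection generates
  $V_i$. Descending induction on $i$ shows $V\subseteq\rho(\Gamma)$. Summing over $\psi$
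  finishes the proof.
\end{proof}

We can now compare the upper and the lower bounds.

\begin{theorem}\label{main}
  Let $G$ be a $p$--group or a group satisfying \eqref{eq:G}. For every $\eps>0$ there
  is a $\delta>0$ such that
  $$\frac{Z_p(G;x,\delta\log\log x)}{Z(G;x)}\ll(\log x)^{-1+\eps}.$$
  In particular, Conjecture \ref{con} holds for $G$ at $p$, and the average of
  $\#\Cl_K[p]$ over the $G$--fields with $R(K)\le x$ exceeds a positive power of
  $\log x$.
\end{theorem}
\begin{proof}
  For $p$--groups combine Theorem \ref{upper1} with Lemma \ref{lem:linear}. In the other
  case combine Theorem \ref{upper2} with Lemma \ref{lem:lower} for $a=1$.
\end{proof}

By the theorem of Golod and Shafarevich \cite[(10.10.5)]{NSW}, a field of degree $n$
with $\rk_p\Cl_K\ge2+2\sqrt{n+1}$ has an infinite $p$--class field tower. So almost all
fields in Theorem \ref{main} have this property. For Galois fields no assumption
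beyond solvability is needed.

\begin{theorem}\label{thm:tower}
  Let $G\ne1$ be a finite solvable group and $\eps>0$. There is a $\delta>0$ such that
  all but a proportion $O((\log x)^{-1+\eps})$ of the Galois fields $K$ with group $G$
  and $R(K)\le x$ satisfy $\rk_p\Cl_K>\delta\log\log x$ for some $p\mid|G|$. In
  particular, almost all of them have an infinite class field tower.
\end{theorem}
\begin{proof}
  Apply Theorem \ref{upper1} and Lemma \ref{lem:linear} to the regular action of $G$.
\end{proof}

\begin{corollary}\label{cor:disc}
  In each of the following families, the proportion of fields with a finite class field
  tower among those with $|d_K|\le x$ is $O((\log x)^{-1+\eps})$.
  \begin{enumerate}
  \item The solvable Galois fields of a given degree $n>1$. For odd $n$ these are all
    Galois fields of degree $n$.
  \item The Galois fields with a given group $G\ne1$ which is nilpotent, or dihedral of
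    order $2\ell$ for an odd prime $\ell$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Let $n$ be the degree, $p_0$ its smallest prime divisor, and
  $\gamma:=p_0/(n(p_0-1))$. A prime with ramification index $e>1$ in a Galois field $K$
  divides $d_K$ at least $n(1-1/e)\ge1/\gamma$ times. So $R(K)\le|d_K|^\gamma$, and by
  Theorem \ref{upper1} there are $O(x^\gamma(\log x)^{-1+\eps})$ fields with a finite
  tower. On the other hand each family contains $\gg x^\gamma$ fields. In (1) this holds
  already for the cyclic fields \cite{Wr}. In (2) it is proved in \cite{KM} for nilpotent
  groups and in \cite[Section 3]{Kl} for dihedral groups. The remark on odd $n$ is the
  theorem of Feit and Thompson.
\end{proof}

\section{Quartic fields}
\label{sec:quartic}

The only group of degree 4 not covered by Theorem \ref{main} is $S_4=V\rtimes S_3$,
where $V=\F_2^2$. We use two facts about non-Galois cubic fields $F$. Shankar and
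Thorne \cite{ST} proved an asymptotic formula which gives
\begin{equation}\label{eq:cubic}
  Z(S_3;y)\ll y\log(2y)\quad\mbox{for }y\ge1.
\end{equation}
Since $F$ has no quadratic subfield, we have $\kappa_F\gg1/\log|d_F|$ by Stark
\cite[Lemmas 4 and 8]{St}.

For a surjection $\psi:\Gamma\to S_3$ let $u=u(\psi)$ be the number of primes $q\ge5$
with $|\psi(I_q)|=2$. At these primes the decomposition group also has order 2, so that
\begin{equation}\label{eq:H0}
  |H^0(\Q_q,V^*)|=2.
\end{equation}
All complements of $V$ in $S_4$ are conjugate and $V$ is irreducible. Therefore
$(\xi,\psi)$ is surjective if and only if the class of $\xi$ is non-zero.

\begin{lemma}\label{lem:S4}
  $Z(S_4;x)\gg x(\log x)^2(\log\log x)^{-O(1)}$.
\end{lemma}
\begin{proof}
  Lemma \ref{lem:lower} for $S_3=C_3\rtimes C_2$ and $a=2$ gives
  $$\sum_{R(\psi)\le y}2^{u(\psi)}\gg y(\log y)^2(\log\log y)^{-O(1)}$$
  for large $y$. Let $\eta>0$ be a small constant. For $R(\psi)\le x^\eta$ we apply
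  Proposition \ref{prop:twist} to $V$, with $S$ the set of primes dividing $2R(\psi)$ and
  with $y=x/m$. Here $F$ is a cubic field belonging to $\psi$. Using Stark's bound and
  \eqref{eq:H0} we get
  $$Z(S_4;x)\gg\frac{x}{\log x\,(\log\log x)^{O(1)}}
  \sum_{R(\psi)\le x^\eta}\frac{2^{u(\psi)}}{R(\psi)}.$$
  By partial summation the last sum is $\gg(\log x)^3(\log\log x)^{-O(1)}$.
\end{proof}

\begin{theorem}\label{thm:S4}
  There is a $\delta>0$ such that
  $$\frac{Z_2(S_4;x,\delta\log\log x)}{Z(S_4;x)}\ll(\log x)^{-1/4}.$$
\end{theorem}
\begin{proof}
  Let $\rho=(\xi,\psi)$ belong to a field $K$ with $R(K)\le x$ and $\rk_2\Cl_K\le r$. Let
  $T$ be the set of primes for which $\rho(I_q)$ fixes none of the four letters. These
  primes are squares of ideals in $K$, so $|T|\le c(r+1)$ by Lemma \ref{lem:genus}. The
  class of $\xi$ lies in $H^1_T(V)$. The surjection $N_0\to V$ given by \eqref{eq:N0}
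  splits over the stabilizer of a letter, since the vectors in $N_0$ which vanish at this
  letter map isomorphically onto $V$. So Lemma \ref{lem:sub} applies with this set $T$.
  Together with \eqref{eq:S} and \eqref{eq:shapiro} it gives $|H^1_T(V)|\le e^{O(r+1)}$.

  Put $f:=R(\rho)/R(\psi)$. All primes dividing $f$ lie in $T$. Any other element of $T$
  is 2, 3, or one of the $u$ primes defined above, because a cyclic subgroup of $S_4$ of
  order divisible by 3 has a fixed point. A set with $u+2$ elements has at most
  $2^t(3/2)^{u+2}$ subsets of size at most $t$. Hence at most $e^{O(r+1)}(3/2)^u$ of our
  surjections belong to a given pair $(\psi,f)$.

  First assume $u>\log\log x$. Let $S$ be the set of primes ramified in $\psi$. Lemma
  \ref{lem:coker} and \eqref{eq:H0} give $|H^1_S(V)|\gg|H^1_{S\cup\{2\}}(V)|\gg2^u$.
  Adding a class in $H^1_S(V)$ to $\xi$ changes neither $f$ nor $R(\rho)$. So each pair
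  $(\psi,f)$ which occurs belongs to $\gg2^u$ surjections with $R(\rho)\le x$. These pairs
  therefore contribute
  $$\ll e^{O(r+1)}(3/4)^{\log\log x}Z(S_4;x).$$
  Since $\log(4/3)>1/4$, this is acceptable for small $\delta$.

  By \eqref{eq:cubic} the pairs with $u\le\log\log x$ contribute
  $$\ll e^{O(r+1)}x(\log x)^{1+\log(3/2)}
  \sum_{\substack{f\le x\\ \omega(f)\le c(r+1)}}\frac{\mu^2(f)}{f}.$$
  The sum is at most
  $20^{c(r+1)}\prod_{q\le x}(1+1/(20q))\ll e^{O(r+1)}(\log x)^{1/20}$. As
  $\log(3/2)+1/20<1/2$, this contribution is $O(x(\log x)^{3/2})$ for small $\delta$. We
  conclude with Lemma \ref{lem:S4}.
\end{proof}

\begin{corollary}
  Conjecture \ref{con} holds for every solvable transitive group of prime degree and for
  every transitive group of degree 4.
\end{corollary}
\begin{proof}
  A non-random prime divides the degree. A solvable group of prime degree $p$ has the form
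  $C_p\rtimes C_d$ with $d\mid p-1$ and satisfies \eqref{eq:G}. In degree 4 the groups
  $C_4$, $C_2\times C_2$ and $D_4$ are 2--groups, $A_4$ satisfies \eqref{eq:G}, and $S_4$ is
  treated in Theorem \ref{thm:S4}.
\end{proof}

\end{document}
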